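\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{main}{Main Theorem}
\newtheorem*{mainq}{Main Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\lct}{lct}
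\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title[Alpha invariants and the pseudoindex]{On the smallest alpha invariant of Fano manifolds of large pseudoindex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically the optimal lower bound for Tian's alpha invariant of Fano manifolds whose pseudoindex is proportional to the dimension. Let $L\geq2$ be an integer and $\frac1{L+1}<\theta<\frac1L$. The largest value of $1/\alpha(X)$ among Fano $n$-folds of pseudoindex at least $\theta n$ is
$\theta\big(\frac{1-L\theta}{L-1}\big)^{L-1}n^L+O(n^{L-1})$.
Towers of projective bundles attain the leading term. No assumption is made on the Picard number, the extremal contractions or the stability of $X$.
\end{abstract}
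\maketitle

\section{Introduction}
All varieties are defined over $\bC$. A Fano manifold is a smooth projective variety $X$ such that $-K_X$ is ample. We compare two of its invariants. One measures the singularities of anticanonical divisors, and the other measures the degrees of rational curves.

\begin{definition}
The alpha invariant and the pseudoindex of a Fano manifold $X$ are
\begin{align*}
\alpha(X)&=\inf\{\lct(X,D)\mid 0\leq D\sim_\bQ-K_X\},\\
\iota(X)&=\min\{-K_X\cdot C\mid C\subseteq X\text{ a rational curve}\}.
\end{align*}
For integers $n\geq2$ and $1\leq\iota\leq n$, let $\Lambda(n,\iota)$ be the supremum of $1/\alpha(X)$ over all Fano $n$-folds with $\iota(X)\geq\iota$.
\end{definition}

The alpha invariant was introduced analytically by Tian \cite{Tia}; the agreement with the definition above is proved in Demailly's appendix to \cite{CS}. A lower bound for it controls the anticanonical volume. Indeed, there are divisors $D\sim_\bQ-K_X$ whose multiplicity at a given point is arbitrarily close to $((-K_X)^n)^{1/n}$, and so
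\begin{equation}\label{vol}
((-K_X)^n)^{1/n}\leq n/\alpha(X).
\end{equation}
The following general lower bounds are known.

\begin{theorem}\label{known}
Let $X$ be an $n$-dimensional Fano variety.
\begin{enumerate}[$(i)$]
\item If $X$ is $\epsilon$-lc, then $\alpha(X)$ is bounded below in terms of $n$ and $\epsilon$, cf.\ \cite{Bir}. The bound can be taken of the form $c_n\epsilon^{2^n-1}$, cf.\ \cite{BDY}.
\item If $X$ is K-semistable, then $\alpha(X)\geq1/(n+1)$, cf.\ \cite{FO}. Among manifolds, equality holds only for $\bP^n$, cf.\ \cite{Jia}.
\end{enumerate}
\end{theorem}

The constant $c_n$ in $(i)$ comes from boundedness and is not explicit. For singular toric varieties the sharp bound is due to Ambro \cite{Amb}, and it is doubly exponential in $n$. For manifolds, effective very ampleness turns the volume bound of Koll\'ar, Miyaoka and Mori \cite{KMM} into an explicit bound for $\Lambda(n,1)$, which is also doubly exponential. In the other direction, Debarre \cite{Deb} constructed towers of projective bundles with both large index and large volume. By \eqref{vol}, his examples show that the bound in $(ii)$ is far from true without a stability assumption.

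\begin{question}\label{q}
How small can the alpha invariant of a Fano manifold of given dimension and pseudoindex be?
\end{question}

We answer this asymptotically when the pseudoindex is proportional to the dimension. The growth of $\Lambda(n,\iota)$ is then polynomial, and the exponent jumps by one each time $n/\iota$ passes an integer.

\begin{main}
Write $n=L\iota+s$ with $0\leq s<\iota$.
\begin{enumerate}
\item[$({\bf I})$] We have $\Lambda(n,\iota)\leq3\iota(2n+1)^{L-1}$.
\item[$({\bf II})$] If $\iota\geq2$ and $L\geq2$, then
$$0\leq\Lambda(n,\iota)-\iota\Big(\frac{s}{L-1}\Big)^{L-1}\leq c_L\,n^{L-\frac12},$$
where $c_L$ depends only on $L$. If $s\geq\epsilon n$ for some $\epsilon>0$, the right hand side can be replaced by $c_{L,\epsilon}\,n^{L-1}$.
\end{enumerate}
In particular, for fixed $L\geq2$ and $\frac1{L+1}<\theta<\frac1L$,
$$\Lambda(n,\lceil\theta n\rceil)=\theta\Big(\frac{1-L\theta}{L-1}\Big)^{L-1}n^L+O(n^{L-1}).$$
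\end{main}

For example, the smallest alpha invariant in pseudoindex at least $2n/5$ is asymptotic to $25/(2n^2)$. In pseudoindex at least $3n/10$ it is asymptotic to $4000/(3n^3)$. The extremal examples have Fano index $\iota$, so the theorem also holds with the index in place of the pseudoindex. Together with \eqref{vol}, part $({\bf I})$ gives a volume bound for arbitrary Picard number.

\begin{corollary}
If $\iota(X)\geq\theta n$ with $0<\theta\leq1$, then $((-K_X)^n)^{1/n}$ is bounded by a polynomial in $n$ of degree $\lfloor1/\theta\rfloor+1$.
\end{corollary}

\begin{remark}
The Main Theorem does not answer Question \ref{q} in every range. It gives the leading term of $\Lambda(n,\iota)$ and not its exact value. When $s$ is very small compared with $n$, the error term in $({\bf II})$ dominates. For $\iota\geq n^\epsilon$, Remark \ref{log} determines $\log\Lambda(n,\iota)$ up to a factor depending on $\epsilon$. For bounded $\iota$, our upper and lower bounds for $\log\Lambda(n,\iota)$ differ by a factor of order $\log n$.
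\end{remark}

\begin{mainq}
Is $\Lambda(n,\iota)$ always attained by a tower of projective bundles? In particular, is $\Lambda(n,1)\leq C^n$ for an absolute constant $C$?
\end{mainq}

Let us describe the proof. Suppose that $D\sim_\bQ-K_X$ is very singular. We first join a worst point $x$ of $D$ to a very general point $y$ by a chain of rational curves of total degree at most $n$. Such a chain has at most $L$ links. The first link bounds the singularities of $D$ by its degree. The bound on lengths of extremal rays then shows that each further link loses a factor of order $n$. This gives $({\bf I})$.

The sharp constant depends on the dimension $g$ of the space of chains from $y$ to $x$. If $g$ is large, one link moves in a large complete family, and this improves the estimate by a factor of order $g$. If $g$ is small, we smooth the chain by attaching free curves, one link after another. The main point is that all these smoothings draw on a single dimension count. The numbers of curves attached at the successive steps therefore have bounded \emph{sum}, and the inequality of arithmetic and geometric means gives $({\bf II})$.

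Several of the techniques have earlier sources. We compactify spaces of maps by tuples of binary forms, as in \cite{Giv}. Counting only the moduli of a main component and of its attaching points also occurs in \cite{PD}. For threefolds of Picard rank two, one coefficient of an anticanonical divisor is bounded by a covering curve, and the next by a length estimate, in \cite[Lemma 5.2]{Lai}. Smoothing combs by a dimension count goes back to \cite{KMM}. Our examples are towers of the kind used in \cite{Deb}.

Section \ref{aux} collects the results that we quote. The short chain is constructed in Section \ref{pre}. Sections \ref{I} and \ref{II} prove the upper bounds in $({\bf I})$ and $({\bf II})$, and Section \ref{opt} proves the lower bound.

\section{Auxiliary results}\label{aux}
We follow \cite{KM} for singularities of pairs and \cite{Kol} for rational curves. We use two standard facts about a point $z$ of a smooth variety, cf.\ \cite[Chapter 9]{Laz}. First, $\lct_z(D)\geq1/\mult_zD$. Second, the log canonical threshold of an ideal at $z$ does not increase under restriction to a smooth subvariety through $z$. We write $J_kU$ for the scheme of $k$-jets of $U$.

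\begin{theorem}[\cite{Mus}]\label{jets}
Let $G\neq0$ be an effective Cartier divisor on a smooth variety $U$. Then
$$\lct(U,G)=\min_{p\geq1}\frac{\codim(J_{p-1}G,J_{p-1}U)}{p}.$$
\end{theorem}

\begin{theorem}[\cite{dFEM}]\label{dfem}
Let $\fa$ be an $\fm_z$-primary ideal on a smooth $k$-dimensional germ $(S,z)$, with Hilbert--Samuel multiplicity $e(\fa)$. Then $\lct_z(\fa)\geq k/e(\fa)^{1/k}$.
\end{theorem}

\begin{theorem}\label{mmp}
Let $X$ be a smooth projective $n$-fold and $B$ a $\bQ$-divisor with coefficients in $[0,1]$.
\begin{enumerate}[$(a)$]
\item There is a projective birational morphism $\mu:Y\ra X$ and a log canonical pair $(Y,B_Y)$ such that $\mu_*B_Y=B$ and $K_Y+B_Y$ is $\mu$-ample. It is an isomorphism over the log canonical locus of $(X,B)$, cf.\ \cite{OX}.
\item The cone theorem holds for $(Y,B_Y)$. Every $(K_Y+B_Y)$-negative extremal ray is spanned by a rational curve $\Gamma$ with $-(K_Y+B_Y)\cdot\Gamma\leq2n$, cf.\ \cite[Theorem 1.1]{Fuj}.
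\end{enumerate}
\end{theorem}

In the rest of this section $X$ is a Fano $n$-fold. A \emph{rational curve} is a nonconstant morphism $f:\bP^1\ra X$, and its \emph{degree} is $\deg f^*(-K_X)$. The space $\Hom_\delta(\bP^1,X)$ of morphisms of degree $\delta$ has dimension at least $\delta+n$ at every point. If $H^1(f^*T_X(-p))=0$ for some $p\geq1$, then it is smooth of that dimension at $f$. In that case the map to $J_{p'-1}X$ given by the jet at $0$ is also smooth at $f$, for $1\leq p'\leq p$.

\begin{lemma}\label{curves}
Fix distinct points $u_1,\dots,u_p\in\bP^1$.
\begin{enumerate}[$(a)$]
\item Any prescribed jets at $u_1,\dots,u_p$ are realized by a morphism $\bP^1\ra X$.
\item For every $\delta$ there is a proper closed subset $\Sigma_\delta\subset X^p$ with the following property. If $h:\bP^1\ra X$ has degree at most $\delta$ and $(h(u_1),\dots,h(u_p))\notin\Sigma_\delta$, then $H^1(h^*T_X(-p))=0$.
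\end{enumerate}
\end{lemma}
\begin{proof}
The manifold $X$ is rationally connected by \cite{Cam,KMM}. So $(a)$ is the weak approximation theorem of \cite{HT} for $X\times\bP^1\ra\bP^1$.

For $(b)$, consider the maps of degree at most $\delta$ for which the evaluation $H^0(h^*T_X)\ra\bigoplus_iT_{X,h(u_i)}$ is not surjective. By generic smoothness their image in $X^p$ is not dense, and we let $\Sigma_\delta$ be its closure. Surjectivity means that every summand of $h^*T_X$ has degree at least $p-1$, which is the required vanishing.
\end{proof}

For $x\in X$, let $\overline M_x$ be the stack of genus zero stable maps with one marked point which is sent to $x$. We need two facts from deformation theory, cf.\ \cite{Beh,FP}. Every irreducible component of $\overline M_x$ consisting of maps of degree $\delta$ has dimension at least $\delta-2$. On a local chart, the locus where a given node persists is the zero set of one function.

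\section{Constructing short chains}\label{pre}
\subsection{Notation}
Until the end of Section \ref{II}, we fix a Fano $n$-fold $X$ with $\iota(X)\geq\iota$ and an effective divisor $D\sim_\bQ A:=-K_X$. Put
$$\lambda(z)=1/\lct_z(X,D),\qquad\lambda=\max_z\lambda(z),\qquad Z=\{z\mid\lambda(z)=\lambda\},$$
where $\lambda(z)=0$ for $z\notin\Supp D$. The function $\lambda(z)$ is upper semicontinuous, takes finitely many values, and is at most $\mult_zD$. Our task is to bound $\lambda$.

Let $\Omega$ be the set of points of $X\setminus\Supp D$ through which every rational curve is free. Its complement is a countable union of constructible sets, none of which is dense by Lemma \ref{curves}$(b)$. We shrink $\Omega$ by removing their closures, so that $X\setminus\Omega$ is a countable union of proper closed subsets.

A \emph{chain} from $y$ to $x$ with $\ell$ \emph{links} consists of points $y=z_0,z_1,\dots,z_\ell=x$ and rational curves $C_1,\dots,C_\ell$ such that $C_i$ passes through $z_{i-1}$ and $z_i$. Its degree is the sum of the degrees of the links.

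\subsection{Construction}
We take a rational curve with high contact with $D$ at one point and passing through $y$ at another, and we let the two points collide.

\begin{proposition}\label{chain}
If $\lambda>n+1$, there is a chain of degree at most $n$ from a point $y\in\Omega$ to a point $x\in Z$.
\end{proposition}
\begin{proof}
Choose $m$ such that $mA$ is very ample and $G=mD\in|mA|$. Embed $X$ in $\bP^M$ by $|mA|$ so that $G=\{x_0=0\}$. By Theorem \ref{jets}, there are $p\geq1$ and an irreducible component $\cC$ of $J_{p-1}G$ whose codimension in $J_{p-1}X$ is
$$\kappa=\frac{p}{m\lambda}.$$
The same theorem on $X\setminus Z$ shows that every jet in $\cC$ is based at a point of $Z$. The group of reparametrizations of jets is connected, so it preserves $\cC$.

\smallskip
\emph{Step 1: a degenerating family.}
Choose distinct $u_1=-1,u_2,\dots,u_p$ in $\bC\setminus\{0,-2\}$. Choose $(y_1,\dots,y_p)\in X^p$ outside all the sets $\Sigma_\delta$ of Lemma \ref{curves}, with $y:=y_1\in\Omega$. By Lemma \ref{curves}$(a)$ there is $f:\bP^1\ra X$ whose jet at $0$ lies in $\cC$ and which satisfies $f(u_i+2)=y_i$ for all $i$. Consider
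$$\phi_\sigma(t)=\frac{t(t+2)}{t+\sigma+\sigma^2}.$$
For all but finitely many $\sigma$, this map has degree two, is unramified at $0$, and satisfies $\phi_\sigma(0)=0$ and $\phi_\sigma(\sigma)=1$. Put $\delta=2\deg f$ and
$$\cM=\{(\sigma,h)\in\bC^*\times\Hom_\delta(\bP^1,X)\mid\text{the jet of $h$ at $0$ is in }\cC,\ h(\sigma)=y\}.$$
Then $\cM$ contains the curve formed by the points $(\sigma,f\circ\phi_\sigma)$. It is the preimage of a subvariety of codimension $\kappa+n$ in the smooth variety $J_{p-1}X\times X$. Hence each of its components has dimension at least $\delta+1-\kappa$.

Let $Q$ be the projective space of $(M+1)$-tuples of binary forms of degree $m\delta$. A point $q\in Q$ is determined by the divisor $\beta_q$ of common zeros of its forms together with the morphism $h_q$ obtained by cancelling them. Let $\cN\subset\bA^1\times Q$ be the closure of a component of $\cM$ containing the curve above. As $\sigma\ra0$, this curve tends to a point $(0,q_0)$, where $\beta_{q_0}$ is supported at $0$ and $h_{q_0}(t)=f(t+2)$. Let $\cN_0$ be a component of $\cN\cap\{\sigma=0\}$ through this point. Then
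\begin{equation}\label{lower}
\dim\cN_0\geq\delta-\kappa.
\end{equation}
No $u_i$ lies in $\beta_{q_0}$, and $h_{q_0}(u_i)=y_i$. So by Lemma \ref{curves}$(b)$, a general $q\in\cN_0$ satisfies
\begin{equation}\label{free}
H^1(h_q^*T_X(-p))=0.
\end{equation}

\smallskip
\emph{Step 2: the trees that split off.}
Fix a general $q\in\cN_0$. Choose a smooth pointed curve $(S,o)$ and a map $S\ra\cN$ which sends $o$ to $(0,q)$ and $S\setminus\{o\}$ into $\cM$. This gives a rational map $S\times\bP^1\dashrightarrow X$, which is undefined only at the points $(o,t)$ with $t\in\beta_q$. Resolve it by blowing up points. Let $\Gamma_t$ be the part of the scheme-theoretic fibre over $o$ that lies above $(o,t)$. Its support is a connected tree of smooth rational curves.

The pull-back of a general hyperplane contains no component of the fibre. Its image in $S\times\bP^1$ is the zero divisor of the corresponding combination of the forms. The projection formula therefore gives
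$$\mult_t\beta_q=m\deg\Gamma_t,$$
where $\deg\Gamma_t$ is the degree of the pull-back of $A$. In particular $\deg\Gamma_t\geq1$ for every $t\in\beta_q$.

The sections $t=0$ and $t=\sigma$ both pass through $(o,0)$. The first is mapped into $Z$ and the second to $y\notin Z$. Hence $0\in\beta_q$, and the image of $\Gamma_0$ contains $y$ and meets $Z$. It remains to prove that $e:=\deg\Gamma_0$ is at most $n$.

\smallskip
\emph{Step 3: the dimension count.}
Let $\delta'=\deg h_q$, and let $b$ be the number of points of $\beta_q$ other than $0$. The numbers $e,\delta',b$ are constant on a dense open subset of $\cN_0$, and Step 2 gives
$$\delta'+e+b\leq\delta.$$
On $\cN$, the form corresponding to $x_0$ vanishes to order at least $p$ at $0$. Thus $h_q^*x_0$ vanishes there to order at least $p-me$. By \eqref{free} and Theorem \ref{jets}, this condition has codimension at least
$$\frac{p-me}{m\lambda}=\kappa-\frac e\lambda$$
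in $\Hom_{\delta'}(\bP^1,X)$ near $h_q$. (This is trivially true if $p\leq me$.) The divisor $\beta_q$ depends on at most $b$ parameters. Therefore
$$\dim\cN_0\leq\delta'+n-\kappa+\frac e\lambda+b\leq\delta-\kappa+n-e+\frac e\lambda.$$
Comparing with \eqref{lower}, we get $e\leq n\lambda/(\lambda-1)$. Since $\lambda>n+1$, this is less than $n+1$.
\end{proof}

\section{Proof of Main Theorem: Part $({\bf I})$}\label{I}
The next proposition limits how fast $\lambda(z)$ can grow along curves of small degree. Part $({\bf I})$ needs only the case $k=1$. The factor $1/k$ is used in part $({\bf II})$.

\begin{proposition}\label{key}
Let $\tau>1$ be rational and $U=\{w\in X\mid\lambda(w)\leq\tau\}$. Let $V\subseteq X$ be an irreducible subvariety of dimension $k\geq1$ and let $z\in V$. Assume that
\begin{enumerate}[$(a)$]
\item the set $V\setminus U$ is finite, and
\item a general point of $V$ lies on an irreducible curve $C\subseteq V$ with $z\in C$ and $A\cdot C\leq e$.
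\end{enumerate}
Then
$$\lambda(z)\leq\tau\Big(1+\frac{2ne}{\iota k}\Big).$$
\end{proposition}
\begin{proof}
We may assume that $\lambda(z)>\tau$. Put $\nu=2n/\iota$. We construct a linear system that is free on $U$ and very singular at $z$, and then restrict it to $V$.

Let $\Delta=D/\tau$, and let $B$ be obtained from $\Delta$ by lowering to $1$ every coefficient larger than $1$. Take $\mu:(Y,B_Y)\ra(X,B)$ as in Theorem \ref{mmp}$(a)$, and define a $\bQ$-Cartier divisor $F$ by
$$K_Y+B_Y+F=\mu^*(K_X+\Delta).$$
Since $-F$ is $\mu$-ample and $\mu_*F=\Delta-B\geq0$, the negativity lemma gives $F\geq0$. The pair $(X,\Delta)$ is log canonical on $U$. So over $U$ the map $\mu$ is an isomorphism and $F=0$.

A curve $\Gamma$ as in Theorem \ref{mmp}$(b)$ is not contracted by $\mu$, because $K_Y+B_Y$ is $\mu$-ample. Hence $\mu^*A\cdot\Gamma\geq\iota$, and $K_Y+B_Y+\nu\mu^*A$ is nef by the cone theorem. The divisor $K_Y+B_Y+t\mu^*A$ is ample for $t\gg0$, and therefore for every $t>\nu$. Taking $t=\nu+1-1/\tau$, we see that $\nu\mu^*A-F$ is ample.

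For sufficiently divisible $r$, the free system $|r(\nu\mu^*A-F)|$ gives a linear subsystem $\mathcal L\subseteq|r\nu A|$. Its base ideal $\fb$ satisfies $\fb\cO_Y=\cO_Y(-rF)$, so it is trivial on $U$. Let $E$ be a divisor over $X$ computing $\lct_z(X,D)$, and let $a(E)$ be its log discrepancy with respect to $X$. Then $\ord_E\Delta=a(E)\lambda(z)/\tau$. Since $(Y,B_Y)$ is log canonical,
$$a(E)-\ord_E\Delta+\ord_EF\geq0.$$
Hence $\ord_E\fb\geq r(\lambda(z)/\tau-1)a(E)$. In particular $z$ is a base point of $\mathcal L$, and
\begin{equation}\label{lct1}
\frac1{\lct_z(\fb)}\geq r\Big(\frac{\lambda(z)}\tau-1\Big).
\end{equation}

Next we claim that
\begin{equation}\label{deg}
A^k\cdot V\leq e^k\mult_zV.
\end{equation}
If not, then for $j\gg0$ the dimension of $H^0(V,jA)$ exceeds the length of $\cO_{V,z}/\fm_z^{je+1}$. So some nonzero section lies in $\fm_z^{je+1}$. It vanishes on every curve in $(b)$, and hence on $V$, which is a contradiction.

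Let $G_1,\dots,G_k$ be general members of $\mathcal L$ and let $W$ be their scheme-theoretic intersection. By $(a)$, the set $W\cap V$ is finite. As $X$ is smooth, $W$ has pure codimension $k$ at $z$, and so it is a complete intersection there. By \cite[Corollary 12.4]{Ful},
$$\mult_zW\cdot\mult_zV\leq G_1\cdots G_k\cdot V=(r\nu)^kA^k\cdot V.$$
Together with \eqref{deg}, this gives $\mult_zW\leq(r\nu e)^k$.

Let $(S,z)$ be the smooth $k$-dimensional germ cut out by $n-k$ general elements of $\fm_z$. Let $\fa\subseteq\fb\cO_S$ be the ideal of $W\cap S$. It is generated by a regular sequence and $W$ is Cohen--Macaulay at $z$, so $e(\fa)=\operatorname{length}(\cO_S/\fa)=\mult_zW$. Theorem \ref{dfem} now gives
$$\lct_z(X,\fb)\geq\lct_z(S,\fa)\geq\frac{k}{r\nu e}.$$
With \eqref{lct1}, we obtain $\lambda(z)/\tau-1\leq\nu e/k$.
\end{proof}

\begin{corollary}\label{step}
Suppose that a rational curve of degree $e$ passes through $z'$ and $z$.
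\begin{enumerate}[$(a)$]
\item If $z'\notin\Supp D$, then $\lambda(z)\leq e$.
\item If $\lambda(z')\leq\tau$ with $\tau>1$ rational, then $\lambda(z)\leq\tau(1+2ne/\iota)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In $(a)$ the curve is not contained in $D$, so $\mult_zD\leq e$. For $(b)$, apply Proposition \ref{key} to the image of the curve.
\end{proof}

\begin{proof}[Proof of Main Theorem, part $({\bf I})$]
We have $n+1\leq3\iota(2n+1)^{L-1}$, so we may assume that $\lambda>n+1$. Take any chain of degree at most $n$ from $y\in\Omega$ to $x\in Z$; one exists by Proposition \ref{chain}. Let $e_1,\dots,e_\ell$ be the degrees of its links. Then $\ell\leq L$, and $e_1\geq2$ because the first link is free. By Corollary \ref{step},
$$\lambda\leq e_1\prod_{i=2}^\ell\Big(1+\frac{2ne_i}\iota\Big)\leq\iota(2n+1)^{\ell-1}\prod_{i=1}^\ell\frac{e_i}\iota.$$
Since $u\leq\exp(u-1)$ for all real $u$, and $\sum e_i/\iota<L+1$, it follows that
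\begin{equation}\label{links}
\lambda\leq3^{L+1-\ell}\,\iota\,(2n+1)^{\ell-1}.
\end{equation}
The right hand side is largest for $\ell=L$.
\end{proof}

\section{Proof of Main Theorem: Part $({\bf II})$}\label{II}
In this section $L\geq2$, and all implied constants depend only on $L$. We may assume that $\lambda>n+1$. Fix a chain $C$ from $y\in\Omega$ to $x\in Z$ as in Proposition \ref{chain}.

If some chain from $y$ to $x$ of degree at most $n$ has fewer than $L$ links, then $\lambda=O(n^{L-1})$ by \eqref{links}, and the upper bounds in $({\bf II})$ hold. From now on we assume that there is no such chain. Then $C$ has exactly $L$ links, and their degrees satisfy
$$\iota\leq e_i\leq\iota+s<2\iota.$$
A rational curve of degree less than $2\iota$ is birational onto its image and cannot degenerate to a reducible or nonreduced cycle. So these curves form proper families. By bend-and-break, only finitely many of them pass through two given distinct points, up to reparametrization.

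Let $P\subseteq X^{L-1}$ be the set of tuples $(z_1,\dots,z_{L-1})$ that occur in a chain from $z_0=y$ to $z_L=x$ with degrees $e_1,\dots,e_L$. It is closed and nonempty. For each tuple in $P$ we have $z_{i-1}\neq z_i$ for all $i$, since otherwise a link could be deleted. Put
$$g=\dim P\leq(L-1)n.$$
We prove two estimates for $\lambda$. The first is useful when $g$ is large.

\begin{lemma}\label{many}
If $g\geq1$, then $\lambda\leq L\,5^Ln^L/g$.
\end{lemma}
\begin{proof}
Take a $g$-dimensional component of $P$. Let $P_j$ be its image under the projection to the coordinates $(z_j,\dots,z_{L-1})$, and let $P_L$ be a point. For some $1\leq j\leq L-1$ we have $\dim P_j-\dim P_{j+1}\geq g/L$. Fix a point of $P_{j+1}$, that is, points $z:=z_{j+1},\dots,z_L=x$. Let $T\subseteq X$ be an irreducible component of the fibre of $P_j\ra P_{j+1}$ over it. Then $\dim T\geq g/L$ and $z\notin T$.

Every point of $T$ is joined to $y$ by $j$ links, and $1+2ne_i/\iota\leq5n$ for all $i$. By Corollary \ref{step},
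\begin{equation}\label{onT}
\lambda(w)\leq\tau:=n(5n)^{j-1}\quad\text{for all }w\in T.
\end{equation}

Consider the two-pointed genus zero stable maps of degree $e_{j+1}$ which send the first marked point to $z$ and the second into $T$. Since $z\notin T$ and $e_{j+1}<2\iota$, they have irreducible domains and no nontrivial automorphisms. They form a projective scheme which maps onto $T$. Let $S$ be the normalization of a component that maps onto $T$. We obtain a $\bP^1$-bundle $R\ra S$ with disjoint sections $S_0,S_1$, and a morphism $u:R\ra X$ with $u(S_0)=\{z\}$ and $u(S_1)=T$.

The divisor $u^*A-e_{j+1}S_1$ has degree zero on the fibres, so it is pulled back from $S$. It is trivial on $S_0$, and therefore $u^*A\sim e_{j+1}S_1$. Every curve in $V:=u(R)$ is the image of a curve in $R$ on which $u^*A$ is positive, and that curve must meet $S_1$. Thus every curve in $V$ meets $T$. By \eqref{onT}, the closed set $\{w\in V\mid\lambda(w)>\tau\}$ is disjoint from $T$, so it is finite.

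We can now apply Proposition \ref{key} to $V$ and $z$. With $k=\dim V$ we have $g/L\leq k\leq n$, and so
$$\lambda(z)\leq\tau\Big(1+\frac{4n}k\Big)\leq\frac{5n\tau}k.$$
Following the remaining $L-j-1$ links from $z$ to $x$, we get $\lambda\leq n(5n)^{L-1}/k$.
\end{proof}

For the second estimate we smooth the chain. Call a rational curve \emph{good} if it meets $\Omega$. A good curve is free and is not contained in $D$. Recall that $X\setminus\Omega$ is a countable union of closed sets. So if one member of an irreducible family of connected nodal curves has a good component, then a very general member meets $\Omega$.

Let $\cH_\ell\subseteq\overline M_x$ be the locus of maps whose domain is a string $C_1\cup\dots\cup C_\ell$ of smooth rational curves, none of them contracted, with the marked point on $C_\ell$. Call a point $C\in\cH_\ell$ good if $C_1$ is good, and define its \emph{excess} by
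$$\xi(C)=\dim_{[C]}\cH_\ell-(\deg C-2).$$
The next lemma shows that attaching many curves lowers the excess by a corresponding amount.

\begin{lemma}\label{smooth}
Let $C\in\cH_\ell$ be good, with $\ell\geq2$. Put $r=\deg C_1$ and $d=\deg C-r$. Then there are integers $N\geq1$ and $1\leq\ell'<\ell$, and a good $C'\in\cH_{\ell'}$, such that
\begin{enumerate}[$(a)$]
\item $\deg C'=Nr+d$ and $\deg C'-\deg C'_1\leq d$;
\item $\xi(C')\leq\xi(C)-(N-1)+(\ell-\ell')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=C_2\cup\dots\cup C_\ell$ and $h=\dim_{[H]}\cH_{\ell-1}$. The evaluation map on one-pointed free curves of degree $r$ is smooth of relative dimension $r-2$. Since $C_1$ is good, it follows that a good curve of degree $r$ passes through a very general point of $C_2$.

Let $I$ be a nonempty finite set of such curves, attached to $C_2$ at distinct points which are neither nodes nor marked. We call them teeth, and denote the resulting stable map by $H_I\in\overline M_x$. Each tooth depends on its attaching point and on $r-2$ further parameters. So the deformations of $H_I$ that keep all nodes form a space of dimension
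\begin{equation}\label{equi}
h+|I|(r-1).
\end{equation}
The same count applies to $C$ and gives $\xi(C)=h-d+1$.

Call $I$ \emph{active} if some deformation of $H_I$ in $\overline M_x$ smooths a node. Every component of $\overline M_x$ through $H_I$ has dimension at least $|I|r+d-2$. This exceeds \eqref{equi} when $|I|$ is large, so active sets exist. Choose one that is minimal under inclusion, and put $N=|I|$. On a small chart at $H_I$, let $\cK$ be an irreducible component through $H_I$ on which some node is smoothed. We claim that a general point of $\cK$ lies in $\cH_{\ell'}$ for some $\ell'<\ell$, and that
\begin{equation}\label{dimK}
\dim\cK\leq h+N(r-1)+\ell-\ell'.
\end{equation}

Suppose first that $N=1$. Then $H_I\in\cH_\ell$, so a general point of $\cK$ lies in some $\cH_{\ell'}$ with $\ell'<\ell$. Exactly $\ell-\ell'$ nodes are smoothed on $\cK$. Keeping them imposes $\ell-\ell'$ equations, so \eqref{dimK} follows from \eqref{equi}.

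Now suppose that $N\geq2$, and fix a tooth. From a deformation of $H_I$ that keeps the node of this tooth, we can remove the tooth. The result is a deformation of the curve with the other $N-1$ teeth, and by minimality it keeps all nodes. Thus, near $H_I$, keeping the node of any one tooth forces all nodes to be kept. This has two consequences. First, the node of every tooth is smoothed on $\cK$, so a general point of $\cK$ lies in some $\cH_{\ell'}$ with $\ell'\leq\ell-1$. Second, a single equation cuts $\cK$ down to a locus that keeps all nodes. Hence $\dim\cK\leq h+N(r-1)+1$, which implies \eqref{dimK}.

Let $C'$ be a very general point of $\cK$. In both cases $C'_1$ specializes to a subcurve of $H_I$ that contains all the teeth. So $C'$ is good and $(a)$ holds. The point $C'$ lies on no other component of the chart, and therefore
$$\xi(C')\leq\dim\cK-(Nr+d-2)\leq h-d+2-N+\ell-\ell'.$$
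This is $(b)$.
\end{proof}

\begin{lemma}\label{few}
Put $\Phi=\iota\big(\frac s{L-1}\big)^{L-1}$. Then $\lambda\leq\Phi+O\big((g+1)n^{L-1}\big)$.
\end{lemma}
\begin{proof}
Consecutive points of our chain $C$ are distinct, so we can glue its links to a good point of $\cH_L$. We first bound its excess.

Consider the points of $\cH_L$ near $C$, each with an additional point on its first component. They form a space of dimension $\dim_{[C]}\cH_L+1$, and requiring the additional point to map to $y$ imposes $n$ equations. The resulting space maps to $P$ by taking the images of the nodes. The fibres of this map are finite by bend-and-break. Hence $\dim_{[C]}\cH_L+1-n\leq g$. Write $e_1=\iota+w$, where $0\leq w\leq s$. Since $\deg C\geq L\iota+w$, we get
\begin{equation}\label{excess}
\xi(C)\leq s-w+g+1.
\end{equation}

Now apply Lemma \ref{smooth} repeatedly. After $v\leq L-1$ steps, with numbers $N_1,\dots,N_v$, we reach a good irreducible curve $R$ through $x$. As $R$ is free, $\xi(R)=0$. Adding the inequalities in Lemma \ref{smooth}$(b)$ and using \eqref{excess}, we obtain
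\begin{equation}\label{sum}
N_1+\dots+N_v\leq\xi(C)+v+L-1\leq s-w+g+2L.
\end{equation}
In particular $N_i=O(n)$ for all $i$.

By Lemma \ref{smooth}$(a)$, the components other than the first have total degree at most $n$ at every stage. So the degree $r_i$ of the first component after $i$ steps satisfies $r_0=e_1$ and $r_i\leq N_ir_{i-1}+n$. Since $R$ is not contained in $D$, it follows that
$$\lambda\leq\mult_xD\leq r_v\leq(\iota+w)N_1\cdots N_v+O(n^{L-1}).$$
If $v\leq L-2$, the whole right hand side is $O(n^{L-1})$. If $v=L-1$, then \eqref{sum} and the inequality of arithmetic and geometric means give
\begin{align*}
(\iota+w)N_1\cdots N_v&\leq(\iota+w)\Big(\frac{s-w+g+2L}{L-1}\Big)^{L-1}\\
&=(\iota+w)\Big(\frac{s-w}{L-1}\Big)^{L-1}+O\big((g+1)n^{L-1}\big).
\end{align*}
Finally, $(\iota+w)(s-w)\leq\iota s$ because $s<\iota$. So the first term is at most $\Phi$.
\end{proof}

\begin{proof}[Proof of the upper bounds in part $({\bf II})$]
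If $g\geq\sqrt n$, then $\lambda=O(n^{L-1/2})$ by Lemma \ref{many}. If $g<\sqrt n$, then $\lambda\leq\Phi+O(n^{L-1/2})$ by Lemma \ref{few}. This proves the first upper bound.

Now let $s\geq\epsilon n$. Since $\iota>n/(L+1)$, we have $\Phi\geq c\,n^L$ for some $c>0$ depending only on $L$ and $\epsilon$. If $\lambda>\Phi$, then Lemma \ref{many} forces $g\leq L5^L/c$. Lemma \ref{few} then gives $\lambda\leq\Phi+c_{L,\epsilon}n^{L-1}$.
\end{proof}

\section{Optimal examples}\label{opt}
It remains to construct manifolds that attain the leading term.

\begin{proposition}\label{tower}
Let $\iota\geq2$ and $2\leq\ell\leq n/\iota$. There is a toric Fano $n$-fold $X$ of Picard number $\ell$, with index and pseudoindex $\iota$, such that
$$\frac1{\alpha(X)}\geq\iota\Big(\frac{n-\ell\iota}{\ell-1}\Big)^{\ell-1}.$$
\end{proposition}
\begin{proof}
Choose positive integers $c_1,\dots,c_{\ell-1}$ with sum $n-\ell\iota+\ell$, any two of which differ by at most one. Then $c_i\geq(n-\ell\iota)/(\ell-1)$ for $i<\ell$. Put $c_\ell=0$ and $k_i=\iota-1+c_i$, so that $\sum k_i=n$. Let $X_1=\bP^{k_1}$, with hyperplane class $H_1$. Define
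$$X_{i+1}=\bP_{X_i}\big(\cO^{\oplus k_{i+1}}\oplus\cO(c_iH_i)\big),$$
the bundle of rank one quotients, with tautological class $H_{i+1}$. Let $X=X_\ell$, and use the same letters for the pull-backs of the $H_i$ to $X$.

Each $H_i$ is globally generated, and every curve has positive degree on at least one of them. So $\sum H_i$ is ample. The formula for the canonical class of a projective bundle gives
$$-K_X=\sum_{i=1}^\ell(k_i+1-c_i)H_i=\iota\sum_{i=1}^\ell H_i.$$
A line in a fibre of $X_\ell\ra X_{\ell-1}$ has anticanonical degree $\iota$. Thus $X$ is Fano, with index and pseudoindex $\iota$.

The class $H_{i+1}-c_iH_i$ is effective for $i<\ell$. Hence $-K_X-\iota c_1\cdots c_{\ell-1}H_1$ is effective. Some anticanonical divisor therefore has a component with coefficient at least $\iota c_1\cdots c_{\ell-1}$, which gives the stated bound.
\end{proof}

The case $\ell=L$ is the lower bound in $({\bf II})$. For $\iota=\lceil\theta n\rceil$ with $\frac1{L+1}<\theta<\frac1L$ and $n$ large, we have $\lfloor n/\iota\rfloor=L$ and $s=(1-L\theta)n+O(1)$. This gives the last assertion and completes the proof of the Main Theorem.

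\begin{remark}\label{log}
Let $\iota\geq2$. Taking $\ell=\lceil L/2\rceil$ in Proposition \ref{tower}, or $X=\bP^n$ when $L\leq2$, gives $\Lambda(n,\iota)\geq\iota^{L/2}$. Together with $({\bf I})$, this shows that $\log\Lambda(n,\iota)$ has order $\frac n\iota\log n$ throughout the range $n^\epsilon\leq\iota\leq n$, with constants depending only on $\epsilon$.
\end{remark}

\end{document}
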